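\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Schr\"odinger-Newton equations: a short proof]{A short construction of infinitely many solutions for Schr\"odinger-Newton equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hu, Jevnikar and Xie that the system
\begin{equation*}
\begin{cases}
\Delta u-V(|x|)u+\Psi u=0,\quad &x\in\R^3,\\
\Delta\Psi+\frac12u^2=0, &x\in\R^3,
\end{cases}
\end{equation*}
has infinitely many non-radial positive solutions when $V\ge V_0>0$ and $V(r)-V_0\sim a/r^m$ at infinity, with $a>0$. A symmetric solution with $s$ bumps is determined by its restriction to one sector. By the maximum principle, the equation for this restriction is a small perturbation of the equation for a single ground state, so only one fixed linear operator has to be inverted. The argument also extends the range $\frac12\le m<1$ of the original theorem to $0<m<1$.
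\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note is concerned with the Schr\"odinger-Newton system
\begin{equation}\label{SN}
\begin{cases}
\Delta u-V(|x|)u+\Psi u=0,\quad &x\in\R^3,\\
\Delta\Psi+\frac12u^2=0, &x\in\R^3,
\end{cases}
\end{equation}
Penrose's model \cite{Penrose} of a self-gravitating quantum particle, here placed in a bounded measurable radial potential $V$. Eliminating $\Psi$, we look for $u\in H^1(\R^3)$ such that
\begin{equation}\label{SN1}
-\Delta u+V(|x|)u=\Psi_uu,\qquad \Psi_u(x)=\frac1{8\pi}\int_{\R^3}\frac{u^2(y)}{|x-y|}\,dy.
\end{equation}

When $V\equiv1$, equation \eqref{SN1} has a radial ground state $U$ \cite{Lieb,MT}, which is nondegenerate \cite{Lenzmann,WW}; see Theorem \ref{ground} below. Wei and Winter \cite{WW} used it to construct multi-bump solutions in the semi-classical limit. Without a small parameter in the equation, Hu, Jevnikar and Xie \cite{HJX} found solutions with arbitrarily many bumps. Our purpose is to give a simpler proof of their result. We assume:

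\medskip
\begin{itemize}
\item[(H)] $V\ge V_0$ and, as $r\to\infty$,
\begin{equation*}
V(r)=V_0+\frac a{r^m}+o\left(\frac1{r^m}\right),
\end{equation*}
where $a,V_0>0$ and $0<m<1$.
\end{itemize}
\medskip

\noindent This is weaker than the hypothesis of \cite{HJX}, where $\frac12\le m<1$ and the remainder is $O(r^{-m-\theta})$ for some $\theta>0$.

\begin{theorem}\label{main1}
Under assumption {\rm (H)}, system \eqref{SN} has a sequence of non-radial positive solutions whose energies tend to infinity.
\end{theorem}

The substitution $u(x)=V_0\hat u(\sqrt{V_0}\,x)$ reduces the problem to $V_0=1$, which we assume from now on. We write $f_\xi=f(\cdot-\xi)$ and, as in \cite{HJX}, put
\begin{equation*}
\xi_i=\left(r\cos\frac{2(i-1)\pi}s,\,r\sin\frac{2(i-1)\pi}s,\,0\right),\qquad U_r=\sum_{i=1}^sU_{\xi_i}.
\end{equation*}
We also set
\begin{equation*}
A=\int_{\R^3}U^2,\qquad t_*=\left(\frac A{16\pi^2am}\right)^{\frac1{1-m}},\qquad \e=(s\log s)^{-\frac m{1-m}}.
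\end{equation*}
Theorem \ref{main1} is deduced from a more precise statement, which contains \cite[Theorem 1.2]{HJX}.

\begin{theorem}\label{main2}
Assume {\rm (H)} with $V_0=1$. For every sufficiently large integer $s$, equation \eqref{SN1} has a positive solution $u_s=U_{r_s}+w_s$, where $w_s\in\mathcal E$,
\begin{equation*}
r_s=(t_*+o(1))(s\log s)^{\frac1{1-m}},\qquad \|w_s\|_{L^\infty}\le C\e,\qquad \|w_s\|_{H^1}\le C\sqrt s\,\e,
\end{equation*}
and $C$ is independent of $s$. In particular $\|w_s\|_{H^1}\to0$ if $\frac13\le m<1$.
\end{theorem}

Here $\mathcal E$ consists of the functions in $H^1(\R^3)$ that are even in $x_2$ and in $x_3$ and invariant under the rotation by $2\pi/s$ about the $x_3$-axis.

The idea of placing the bumps on a regular polygon, with their number as the large parameter, is due to Wei and Yan \cite{WY}. The proof in \cite{HJX} follows their scheme. One expands the energy of $U_r$, estimates the error of $U_r$, and shows by a blow-up argument that the projected linearization at $U_r$ is invertible uniformly in $s$. The same scheme gives solutions with two rings of bumps in \cite{CY}; see also \cite{HW} for multi-peak solutions of Hartree systems.

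We do not linearize at $U_r$. Our unknown is the restriction of $u$ to one sector, a function with a single bump. The key point, Lemma \ref{compare}, is that the integral operator for this unknown is within $O(\e)$ of the one for $U$, in a weighted supremum norm. Both operators are cubic polynomials, so their derivatives are automatically just as close. Thus the Fredholm alternative at $U$ replaces the uniform invertibility lemma, and there are no overlap integrals to expand. The energy is then found by testing the equation with $u$ and with $U$.

The other ingredients are known. We use a Lyapunov-Schmidt reduction as in \cite{FW}, and remove the Lagrange multiplier by maximizing a reduced energy as in \cite{WY,HJX}. The sectors appear in the estimates of \cite{WY}, and exponentially weighted supremum norms are used for polygonal configurations in \cite{DWY}. The scale of $r_s$ and the form of the reduced energy were found in \cite{HJX}. Apart from textbook facts, the only result we quote is Theorem \ref{ground}, on which \cite{HJX} relies as well.

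Section \ref{sec:sector} compares the problem in a sector with the limit problem, and Section \ref{sec:proof} derives the two theorems.

\section{An estimate for the problem in one sector}\label{sec:sector}

We begin with the properties of the ground state. Let
\begin{equation*}
K\phi=\Psi_U\phi+\frac U{4\pi}\int_{\R^3}\frac{U(y)\phi(y)}{|\cdot-\,y|}\,dy
\end{equation*}
be the derivative of $u\mapsto\Psi_uu$ at $U$.

\begin{theorem}[\cite{Lieb,MT,Lenzmann,WW}]\label{ground}
The equation $-\Delta U+U=\Psi_UU$ has a smooth positive radial solution $U\in H^1(\R^3)$, the ground state. It is strictly decreasing in $|x|$, and $U,\Psi_U\to0$ at infinity. The kernel of $-\Delta+1-K$ in $H^2(\R^3)$ is spanned by $\partial_1U,\partial_2U,\partial_3U$.
\end{theorem}

We need three elementary estimates. First, in the weak sense,
\begin{equation}\label{barrier}
(-\Delta+1)e^{-|x|/2}=\Big(\frac34+\frac1{|x|}\Big)e^{-|x|/2}\ge\frac34e^{-|x|/2}.
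\end{equation}
Second, if $|f(y)|\le e^{-|y|/2}$, then
\begin{equation}\label{newton}
\int\frac{|f(y)|}{|x-y|}\,dy\le\frac C{1+|x|},\qquad
\left|\int\frac{f(y)}{|x-y|}\,dy-\frac1{|x|}\int f\right|\le\frac C{|x|^2}.
\end{equation}
Indeed, $\big||x-y|^{-1}-|x|^{-1}\big|\le|y|/(|x||x-y|)$, and by Newton's theorem $|x-y|$ may be replaced by $\max(|x|,|y|)$ in the potential of a radial density.

Third, let $G=(-\Delta+1)^{-1}$ and $G_V=(-\Delta+V)^{-1}$, which map $L^2$ to $H^2$. If $\rho$ is the distance from a finite set and $\delta\ge0$, then
\begin{equation}\label{green}
|f|\le\sigma:=\Big(\delta+\frac1{1+\rho}\Big)e^{-\rho/2}
\quad\Longrightarrow\quad |G_Vf|+|Gf|+|\nabla Gf|\le C\sigma
\end{equation}
with an absolute constant $C$. For $Gf$ and $\nabla Gf$ this holds because $G$ is convolution with $e^{-|x|}/(4\pi|x|)$ and $\sigma(y)\le(1+|x-y|)e^{|x-y|/2}\sigma(x)$. Since $V\ge1$, the maximum principle gives $|G_Vf|\le G|f|$.

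Comparison with the barrier \eqref{barrier} outside a large ball gives $U\le Ce^{-|x|/2}$. By \eqref{green}, the gradient of $U=G(\Psi_UU)$ obeys the same bound.

\medskip

We now describe the sector. Let $I_s$ be the interval of radii
\begin{equation*}
r=t\,(s\log s)^{\frac1{1-m}},\qquad \tfrac12t_*\le t\le2t_*,
\end{equation*}
so that $r^{-m}=\e t^{-m}$ and $(s\log s)/r=\e/t$. From now on $s$ is large, constants are independent of $s$, and all estimates are uniform in $r\in I_s$. Put
\begin{equation*}
\xi=\xi_1,\qquad \Omega=\Big\{x:|\arg(x_1+ix_2)|<\frac\pi s\Big\},\qquad B=B_{1/\e}(\xi),\qquad d(x)=\min_i|x-\xi_i|.
\end{equation*}
The sector $\Omega$ does not depend on $r$. In $\Omega$ we have $d(x)=|x-\xi|$, and hence $|x-\xi_i|\ge\frac12|\xi-\xi_i|$. For $i\ge2$ we have $|\xi-\xi_i|\ge4r/s=4t\e^{-1}\log s$. Therefore $\overline B\subset\Omega$, and in $B$ we have $|x|=(1+o(1))r$ and $|x-\xi_i|=(1+o(1))|\xi-\xi_i|$, uniformly in $i\ge2$. Since $1/\sin\theta-1/\theta$ is bounded on $(0,\pi/2]$,
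\begin{equation*}
\sum_{i=2}^s\frac1{|\xi-\xi_i|}=\frac1{2r}\sum_{j=1}^{s-1}\frac1{\sin(j\pi/s)}=\frac{s\log s+O(s)}{\pi r}.
\end{equation*}
Consequently $\Sigma(x):=\sum_{i=2}^s|x-\xi_i|^{-1}$ and $V$ satisfy
\begin{equation}\label{geometry}
\Sigma\le C\e\ \text{ in }\Omega,\qquad
\Sigma=\frac\e{\pi t}+o(\e)\ \text{ and }\ V-1=\frac{a\e}{t^m}+o(\e)\ \text{ in }B.
\end{equation}

Let $\omega=e^{-|x-\xi|/2}$. Our Banach space $X$ consists of the measurable functions $v$ on $\R^3$, even in $x_2$ and in $x_3$, for which
\begin{equation*}
\|v\|_r=\|v/\omega\|_{L^\infty}<\infty.
\end{equation*}
The space is the same for all $r\ge0$, because $\|v\|_{r'}\le e^{|r-r'|/2}\|v\|_r$. For $v\in X$, let $\tilde v$ be the function that equals $v$ in $\Omega$ and is invariant under the rotation by $2\pi/s$. It is again even in $x_2$ and $x_3$. The first lemma says that a bump feels the others as a small, nearly constant potential.

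\begin{lemma}\label{potential}
Fix $M>0$. Uniformly for $\|v\|_r\le M$,
\begin{equation*}
|\Psi_{\tilde v}-\Psi_v|\le C\e\ \text{ in }\Omega,\qquad
\Psi_{\tilde v}-\Psi_v=\frac\e{8\pi^2t}\int v^2+o(\e)\ \text{ in }B.
\end{equation*}
\end{lemma}

\begin{proof}
The density $\tilde v^2$ is the sum of $s$ rotated copies of $\one_\Omega v^2$, the $i$-th being bounded by $M^2e^{-|x-\xi_i|}$. As $B\subset\Omega$, the first copy differs from $v^2$ by at most $M^2e^{-1/(2\e)}\omega$. So it contributes $\Psi_v+o(\e)$ to $\Psi_{\tilde v}$, and every copy has mass $\int v^2+o(1)$. Applying the second estimate in \eqref{newton} to the other copies, we get
\begin{equation*}
\Psi_{\tilde v}-\Psi_v=\frac1{8\pi}\Big(\int v^2+o(1)\Big)\Sigma+o(\e)\quad\text{in }\Omega.
\end{equation*}
Now use \eqref{geometry}.
\end{proof}

To account for translations, fix $Z=x_1\eta$, where $\eta\in C_c^\infty(B_1(0))$ is radial, nonnegative and not identically zero. Since $U$ is radial and strictly decreasing,
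\begin{equation}\label{Z}
\int ZU=0,\qquad \int Z\,\partial_1U\ne0.
\end{equation}
For $(v,c)\in X\times\R$, define the one-bump and the $s$-bump operators
\begin{equation*}
T(v,c)=G(\Psi_vv+cZ_\xi),\qquad T_s(v,c)=G_V(\Psi_{\tilde v}\tilde v+c\tilde Z_\xi).
\end{equation*}

\begin{lemma}\label{compare}
Fix $M>0$. If $\|v\|_r+|c|\le M$, then $\|\one_\Omega T_s(v,c)-T(v,c)\|_r\le C\e$.
\end{lemma}

\begin{proof}
By \eqref{newton}, Lemma \ref{potential} and rotation invariance,
\begin{equation}\label{psibound}
\Psi_v\le\frac C{1+|x-\xi|},\qquad \Psi_{\tilde v}\le C\Big(\e+\frac1{1+d}\Big),\qquad|\tilde v|\le Me^{-d/2}\qquad\text{in }\R^3.
\end{equation}
We apply \eqref{green} with $\delta=\e$, once with $\rho=|x-\xi|$ and once with $\rho=d$. This gives
\begin{equation*}
|T(v,c)|+|\one_\Omega T_s(v,c)|\le C\Big(\e+\frac1{1+|x-\xi|}\Big)\omega .
\end{equation*}
The right side is at most $C\e\omega$ when $|x-\xi|\ge1/\e$. This proves the required bound outside $B$, and shows that the continuous function $h=T_s(v,c)-T(v,c)$ satisfies $|h|\le C\e\omega$ on $\partial B$. Inside $B$, by Lemma \ref{potential} and \eqref{geometry},
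\begin{equation*}
|(-\Delta+1)h|=\big|(\Psi_{\tilde v}-\Psi_v)v-(V-1)T_s(v,c)\big|\le C\e\omega.
\end{equation*}
By \eqref{barrier} and the maximum principle, $|h|\le C\e\omega$ in $B$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We first solve \eqref{SN1} up to a multiple of $\tilde Z_\xi$, and then choose $r$ so that this multiple vanishes. The linear operator to be inverted involves neither $s$ nor $V$.

\begin{lemma}\label{linear}
The map $L(\phi,c)=\big(\phi-G(K\phi+cZ),\int Z\phi\big)$ is an isomorphism of $X\times\R$.
\end{lemma}

\begin{proof}
If $\|\phi\|_0+|c|\le1$, then by \eqref{newton} and \eqref{green} the function $G(K\phi+cZ)$ and its gradient are bounded by $Ce^{-|x|/2}/(1+|x|)$. By the Arzel\`a-Ascoli theorem, $L$ is a compact perturbation of the identity, so it suffices to prove injectivity. If $L(\phi,c)=0$, then $\phi\in H^2$ and $(-\Delta+1-K)\phi=cZ$. Testing with $\partial_1U$ gives $c=0$, by \eqref{Z} and the symmetry of $K$. By Theorem \ref{ground} and evenness, $\phi$ is then a multiple of $\partial_1U$, and $\int Z\phi=0$ forces $\phi=0$.
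\end{proof}

\begin{lemma}\label{reduction}
For large $s$ there is a $C^1$ map $I_s\to\mathcal E\times\R$, $r\mapsto(u,c)$, such that
\begin{equation}\label{projected}
-\Delta u+Vu=\Psi_uu+c\tilde Z_\xi,\qquad\int Z_\xi u=0,
\end{equation}
and $v=\one_\Omega u$ satisfies
\begin{equation}\label{close}
\|v-U_\xi\|_r+|c|\le C\e.
\end{equation}
\end{lemma}

\begin{proof}
For $p=(v,c)\in X\times\R$, with norm $\|v\|_r+|c|$, set
\begin{equation*}
P(p)=\Big(v-T(p),\int Z_\xi v\Big),\qquad P_s(p)=\Big(v-\one_\Omega T_s(p),\int Z_\xi v\Big).
\end{equation*}
These are continuous polynomial maps of degree three, and $P$ vanishes at $p_0=(U_\xi,0)$. Moving the origin to $\xi$ turns $\|\cdot\|_r$ into $\|\cdot\|_0$, $P$ into a map independent of $r$ and $s$, and $P'(p_0)$ into $L$. By Lemma \ref{compare}, $P_s-P=O(\e)$ on bounded sets. Restricting to lines, we get $P_s'-P'=O(\e)$ on bounded sets too, because every cubic polynomial $q$ satisfies
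\begin{equation*}
12q'(0)=8q(1)-8q(-1)-q(2)+q(-2).
\end{equation*}
Hence, for large $s$, the map $p\mapsto p-P'(p_0)^{-1}P_s(p)$ has derivative of norm at most $\frac12$ on a closed ball of fixed small radius about $p_0$, and it moves $p_0$ by $O(\e)$. By the contraction principle, $P_s$ has exactly one zero $(v,c)$ in this ball. It satisfies \eqref{close}, and $P_s'(v,c)$ is invertible.

For fixed $s$, the map $P_s$ depends on $r$ only through $Z_\xi$, so it is $C^1$ in $(r,p)$. The implicit function theorem gives a local $C^1$ branch of zeros through $(v,c)$. Since $p_0$ and the norm vary continuously with $r$, this branch stays in the ball of uniqueness. Thus $(v,c)$ is $C^1$ in $r$.

Finally, $u=T_s(v,c)$ belongs to $\mathcal E$ and is a $C^1$ function of $r$ with values in $H^1$. As $v=\one_\Omega u$, we have $u=\tilde v$, and \eqref{projected} follows.
\end{proof}

The energy of \eqref{SN1} is the $C^1$ functional on $H^1(\R^3)$ given by
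\begin{equation*}
J(u)=\frac12\int\big(|\nabla u|^2+Vu^2\big)-\frac14\int\Psi_uu^2.
\end{equation*}
Let $\mathcal F(r)=J(u)$, where $u$ is provided by Lemma \ref{reduction}.

\begin{lemma}\label{energy}
Uniformly for $r\in I_s$,
\begin{equation*}
\frac{\mathcal F(r)}s=\frac14\int\Psi_UU^2+\e g(t)+o(\e),\qquad\text{where}\quad g(t)=\frac{aA}{2t^m}-\frac{A^2}{32\pi^2t}.
\end{equation*}
\end{lemma}

\begin{proof}
In this proof we write $U$ for $U_\xi$, and put $\alpha=a/t^m$ and $\beta=A/(8\pi^2t)$. By \eqref{geometry}, Lemma \ref{potential} and \eqref{close}, in $B$ we have
\begin{equation*}
V-1=\alpha\e+o(\e),\qquad\Psi_u-\Psi_v=\beta\e+o(\e),\qquad u=v=U+O(\e\omega).
\end{equation*}
Every integrand displayed below is $O(\omega)$, so the complement of $B$ contributes $o(\e)$.

Testing \eqref{projected} with $u$, and noting that $\int\tilde Z_\xi u=s\int Z_\xi u=0$, we obtain
\begin{equation}\label{test1}
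\frac{4\mathcal F(r)}s=\int\Psi_uv^2=\int\Psi_vv^2+\beta A\e+o(\e).
\end{equation}
Next we test \eqref{projected} with $U$ and the equation of $U$ with $u$. Subtracting, and using $\int_BZ_\xi U=0$, we find
\begin{equation*}
\int(V-1-\Psi_u+\Psi_U)\,uU=c\int\tilde Z_\xi U=o(\e),
\end{equation*}
that is,
\begin{equation*}
\int(\Psi_v-\Psi_U)\,vU=(\alpha-\beta)A\e+o(\e).
\end{equation*}
Since $\int\Psi_vU^2=\int\Psi_Uv^2$ and $v^2+U^2=2vU+O(\e^2\omega^2)$, it follows that
\begin{equation*}
\int\Psi_vv^2-\int\Psi_UU^2=\int(\Psi_v-\Psi_U)(v^2+U^2)=2(\alpha-\beta)A\e+o(\e).
\end{equation*}
Insert this in \eqref{test1} and observe that $(2\alpha-\beta)A=4g(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
\emph{Choice of the radius.} Since $g'(t)=\frac{amA}{2t^2}(t_*^{1-m}-t^{1-m})$, the only maximum point of $g$ is $t_*$. By Lemma \ref{energy}, a maximum point $r_s$ of $\mathcal F$ on $I_s$ corresponds to $t=t_*+o(1)$, and is therefore interior. At $r=r_s$,
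\begin{equation*}
0=\mathcal F'(r)=J'(u)\,\partial_ru=sc\int Z_\xi\,\partial_ru.
\end{equation*}
Differentiating the constraint in \eqref{projected} and using \eqref{close} and \eqref{Z}, we get
\begin{equation*}
\int Z_\xi\,\partial_ru=\int(\partial_1Z)_\xi\,u=-\int Z\,\partial_1U+O(\e)\ne0.
\end{equation*}
Thus $c=0$, and $u_s:=u$ solves \eqref{SN1}.

\emph{Positivity.} By \eqref{psibound} there is $R$, independent of $s$, such that $\Psi_u\le\frac12$ where $d\ge R$. Where $d\le R$ we have $u>0$ for large $s$, by \eqref{close}. Testing \eqref{SN1} with $u_-=\min(u,0)$ gives $\int u_-^2\le\int\Psi_uu_-^2\le\frac12\int u_-^2$. So $u\ge0$, and $u>0$ by the strong maximum principle.

\emph{The remainder.} Let $w_s=u-U_{r_s}\in\mathcal E$. Then $w_s=GF$, where $F$ is the sum of the $s$ rotated copies of
\begin{equation*}
f=(1-V+\Psi_u)v-\Psi_{U_\xi}U_\xi.
\end{equation*}
We have $|f|\le C\omega$ everywhere. In $B$ we have $|f|\le C\e\omega$, by \eqref{geometry}, Lemma \ref{potential} and \eqref{close}. Hence $|f|\le C\e e^{-|x-\xi|/4}$ in $\R^3$. It follows that $\|F\|_{L^1}\le Cs\e$, and that $|F|\le C\e(1+\Sigma)\le C\e$ in $\Omega$. By symmetry $\|F\|_{L^\infty}\le C\e$, and so $\|F\|_{L^2}\le C\sqrt s\,\e$. As $G$ is bounded on $L^\infty$ and from $L^2$ to $H^1$, both estimates for $w_s$ follow.
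\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By \eqref{close}, $u_s(r_s,0,0)\to U(0)>0$, whereas $u_s(0,0,r_s)\to0$ by \eqref{psibound}. So $u_s$ is not radial for large $s$. Lemma \ref{energy} shows that $J(u_s)\to\infty$.
\end{proof}

We end by comparing the range of $m$ and the constant $t_*$ with those in \cite{HJX}.

\begin{remark}
In \cite{HJX} the error is measured over all the bumps together and is bounded by $Cs/r^m$. This tends to zero only for $m\ge\frac12$, and the case $0<m<\frac12$ is left open in \cite[Remark 3.1]{HJX}. The norm $\|\cdot\|_r$ sees one bump, so we only need $\e\to0$.

The radius in the arXiv version of \cite{HJX} has $64\pi^2$ where $t_*$ has $16\pi^2$. The difference comes from the proof of Lemma 2.2 there, in which the factor $1/(8\pi)$ of $\Psi_u$ is written as $1/(32\pi)$. It does not affect the statements of the two main theorems of that paper.
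\end{remark}

\end{document}
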